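\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{conjecture}[equation]{Conjecture}
\newtheorem{observation}[equation]{Observation}
\newcommand\E{\mathbb{E}}
\newcommand\eps{\varepsilon}

\title{Cliques have the most Eulerian orientations when all degrees are large}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An orientation of a graph is Eulerian if every vertex has equal in-degree and out-degree. In 1983, Schrijver conjectured that the number $\eps(G)$ of Eulerian orientations of a simple graph with even degrees $d_v$ is at most $\prod_v\eps(K_{d_v+1})^{1/(d_v+1)}$. For regular graphs this was known only in degrees $2$ and $4$. We prove the conjecture for every graph of sufficiently large minimum degree, and for all but finitely many connected regular graphs. For arbitrary simple graphs we prove it up to a factor $\prod_v d_v^{O(1/d_v^2)}$. This settles the conjecture of Isaev, McKay and Zhang that Pauling's estimate of the residual entropy is asymptotically correct when the degree grows.
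\end{abstract}

\section{Introduction}

Unless stated otherwise, a \emph{graph} $G=(V,E)$ is simple, has $n$ vertices, and all its degrees $d_v$ are even and positive. A vertex is \emph{balanced} in an orientation of $G$ if its in-degree equals its out-degree. The orientation is \emph{Eulerian} if all vertices are balanced, and $\eps(G)$ denotes the number of Eulerian orientations. Computing $\eps(G)$ is \#P-complete \cite{MW}, and $\frac1n\log\eps(G)$ is known in physics as the \emph{residual entropy} of $G$.

In a uniformly random orientation, a vertex of degree $d$ is balanced with probability $p(d)=2^{-d}\binom{d}{d/2}$. In his work on ice, Pauling \cite{Pa} estimated $\eps(G)$ by treating these events as independent. We measure the error of his estimate by
$$R(G)=\frac{\eps(G)}{2^{|E|}\prod_v p(d_v)}.$$
Lieb and Wu \cite{LW} and Schrijver \cite{Sc} proved that $R(G)\ge1$. Schrijver also proved that $R(G)\le\prod_v p(d_v)^{-1/2}$, and he proposed the following sharp bound.

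\begin{conjecture}[\cite{Sc}]\label{conj:S}
Every graph satisfies $\eps(G)\le\prod_v\eps(K_{d_v+1})^{1/(d_v+1)}$.
\end{conjecture}

Equivalently, $\log R(G)\le\sum_v f(d_v)$, where $f(d)=\frac{1}{d+1}\log R(K_{d+1})$. This is easy for $2$-regular graphs, and small cases were checked by computer in \cite{IMZ1}. The $4$-regular case was settled only recently: Srimani, Verstra\"ete and Yang \cite{SVY} give a proof, and they note that it also follows from work of Bartzos and Samaris. As far as we know, no larger degree has been settled.

The Eulerian orientations of $K_n$ are the regular tournaments. McKay's asymptotic formula \cite{Mc90}, with the error term from \cite{IMZ2}, says that for odd $n$,
\begin{equation}\label{eq:McKay}
R(K_n)=cn\,(1+O(1/n)),\qquad c=\sqrt{\pi/2}\;e^{-3/4}.
\end{equation}
Thus $f(d)\sim\log(d)/d$, and Conjecture \ref{conj:S} would imply the following conjecture of Isaev, McKay and Zhang.

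\begin{conjecture}[\cite{IMZ1}]\label{conj:P}
For $d$-regular graphs with $d\to\infty$, we have $\frac1n\log R(G)\to0$.
\end{conjecture}

They showed that this quantity is bounded. Conjecture \ref{conj:P} was later proved under restrictions on the number of short cycles \cite{HIMZ}.

Two examples show what a proof has to cope with. Two vertices joined by $d$ parallel edges have $R=1/p(d)\sim\sqrt{\pi d/2}$, so simplicity is essential. Next, every regular tournament has $n(n^2-1)/24$ cyclic triangles, so deleting the edges of a triangle from $K_n$ multiplies $\eps$ by $\frac{n+1}{8(n-2)}$. The resulting graph is within a factor $1+O(\log(n)/n^2)$ of Schrijver's bound.

Our main results confirm Conjecture \ref{conj:S} for large degrees and for large connected regular graphs.

\begin{theorem}\label{thm:large}
There is a constant $d_0$ such that Conjecture \ref{conj:S} holds for every graph of minimum degree at least $d_0$. For these graphs, equality holds only if every component is complete.
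\end{theorem}

\begin{theorem}\label{thm:regular}
There is a constant $n_0$ such that Conjecture \ref{conj:S} holds for every connected regular graph with at least $n_0$ vertices, whatever its degree.
\end{theorem}

We also prove a bound for all graphs in Theorem \ref{thm:main}. It has the following consequence, which settles Conjecture \ref{conj:P} with the optimal rate and without assuming regularity.

\begin{theorem}\label{thm:all}
There is a constant $C$ such that every graph satisfies
$$\eps(G)\le\prod_v\eps(K_{d_v+1})^{1/(d_v+1)}\,d_v^{\,C/d_v^2}.$$
In particular, $0\le\frac1n\log R(G)\le(\log h+O(1))/h$, where $h$ is the harmonic mean of the degrees.
\end{theorem}

We do not prove Conjecture \ref{conj:S} in full. It remains open for irregular graphs with a vertex of degree less than $d_0$, and for finitely many connected regular graphs. We have not computed $d_0$ or $n_0$.

The main idea comes from the bound of Campion Loth and Mohar \cite{CLM} on the expected number of faces of a random embedding. They keep the unused darts unlabelled. A partial face between vertices with $D_i$ and $D_j$ such darts then closes with probability $1/(D_iD_j)$. This cost is split between the two vertices, and each vertex pays once for each value of its counter $D_i$. We apply a multiplicative form of this argument to trails, which are tied to Eulerian orientations by a classical identity \cite{LW,LV}. We also order the vertices at random, as in Radhakrishnan's proof \cite{Ra} of Br\'egman's theorem. Graphs very close to $K_n$ are handled with the integral used in \cite{Mc90,IMZ2}.

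\section{Random pairings}

All implied constants are absolute. We write $\langle\cdot\rangle$ for the average over $\theta\in[0,\pi]$. The formula $p(k)=\langle|\cos\theta|^k\rangle$ holds for even $k$, and we use it to define $p(k)$ for odd $k$. Put $L(k)=-\log p(k)$. Stirling's formula gives
\begin{equation}\label{eq:L}
L(k)=\tfrac12\log(\pi k/2)+\tfrac1{4k}+O(k^{-2}).
\end{equation}

A \emph{dart} is a half-edge. A \emph{pairing system} on $S\subseteq V$ partitions the darts at each vertex of $S$ into pairs. Following edges and pairs alternately splits $E$ into trails. The \emph{closed} trails stay inside $S$, and we denote their number by $T$. The other trails are \emph{open}. They have both ends outside $S$, and their number does not depend on the system. A dart at $u\in S$ is \emph{outer} if its edge leaves $S$, and \emph{inner} otherwise. Let $D_u$ be the number of outer darts at $u$.

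\bigskip
\noindent{\bf Random Process A.}

(1) Choose a pairing system on $S$ with probability proportional to $2^T$.

(2) At each $u\in S$, detach the edges leaving $S$, so that $D_u$ unlabelled darts remain. Reattach these edges by a uniformly random bijection, independently for each $u$.

(3) Direct each trail uniformly and independently.

\bigskip

Step (2) does not change $T$, so it preserves the distribution in step (1). Hence all pairs consisting of a system and an orientation of its trails are equally likely. An orientation in which every vertex of $S$ is balanced occurs in exactly $\prod_{u\in S}(d_u/2)!$ such pairs. This gives the following form of the identity from \cite{LW,LV}.

\begin{observation}\label{obs}
Random Process A produces a uniformly random orientation among those in which every vertex of $S$ is balanced.
\end{observation}

Now fix an order of $V$. Let $\beta_v$ be the probability that $v$ is balanced in a uniformly random orientation, given that all later vertices are balanced. With $\rho_v=\beta_v/p(d_v)$, we have for every order
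\begin{equation}\label{eq:chain}
\log R(G)=\sum_v\log\rho_v.
\end{equation}
Run Process A on the set $S$ of vertices later than $v$. Let $Y_v$ be the number of trails with both ends at $v$. Then $X_v=d_v-2Y_v$ trails have exactly one end at $v$, and Observation \ref{obs} gives
\begin{equation}\label{eq:beta}
\beta_v=\E[p(X_v)]=\big\langle\E[\cos^{X_v}\theta]\big\rangle.
\end{equation}
Define
$$a(d,D)=\frac{d-D}{D(d-1)},$$
and note that $a(d,1)=1$ and $a(d,D)\le1/D$. For a neighbour $u$ of $v$, put $a_{uv}=0$ if $u$ is earlier than $v$. Otherwise put $a_{uv}=a(d_u,D_u)$. Here $D_u$ equals the position of $v$ among the neighbours of $u$.

\begin{lemma}\label{lem:closing}
For every order, every $v$ and every $\theta$,
$$\E[\cos^{X_v}\theta]\le\prod_{u\in N(v)}(\cos^2\theta+a_{uv}\sin^2\theta)^{1/2}.$$
\end{lemma}

\begin{proof}
By continuity we may assume that $\cos\theta\ne0$. Put $t=|\tan\theta|$ and $N=N(v)\cap S$. We must show that $\E[(1+t^2)^{Y_v}]\le\prod_{u\in N}(1+a_{uv}t^2)^{1/2}$.

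Condition on step (1). Let $e_u$ be the number of outer darts at $u$ that are paired with inner darts. Each open trail that meets $S$ connects two outer darts. Let $\Gamma$ be the loopless multigraph on $N$ with one edge $uw$ for each trail connecting outer darts at distinct $u,w\in N$. The degree of $u$ in $\Gamma$ is at most $e_u$.

Since $G$ is simple, step (2) attaches exactly one of the $D_u$ unlabelled darts at $u\in N$ to $v$. Thus $Y_v$ counts the edges of $\Gamma$ that are attached to $v$ at both ends. This happens to all edges of a set $F$ with probability $\prod_{uw\in F}1/(D_uD_w)$ if $F$ is a matching, and with probability $0$ otherwise. The conditional expectation of $(1+t^2)^{Y_v}$ is therefore
$$\sum_{F\subseteq E(\Gamma)}\ \prod_{u\in N}g_u(F),$$
where $g_u(F)$ is $1$, $t/D_u$ or $0$ according as $F$ has zero, one, or more edges at $u$. The indicator of an edge of $\Gamma$ occurs in exactly two of the functions $g_u$. Apply the Cauchy--Schwarz inequality to these indicators one at a time, as in \cite{Fi}. This bounds the sum by the product of the $\ell^2$-norms of the $g_u$, each viewed as a function of the edges at $u$. That product is at most
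$$\Phi=\prod_{u\in N}(1+t^2e_u/D_u^2)^{1/2}.$$

It remains to average $\Phi$ over step (1). Let $\E_0$ refer to a uniformly random pairing system on $S$, in which the $e_u$ are independent. Given their values, the inner darts at $u$ carry a uniformly random partial matching with $e_u$ unmatched darts, and these matchings determine $T$. Joining two random unmatched darts at $u$ gives a uniform partial matching with $e_u-2$ unmatched darts, and destroys no closed trail. So $\E_0[2^T\mid(e_u)_{u\in S}]$ is non-increasing in each $e_u$, while $\Phi$ is non-decreasing. By Harris's inequality \cite{Ha}, two such functions of independent variables have non-positive covariance. Hence
$$\E[\Phi]=\frac{\E_0[\Phi\,2^T]}{\E_0[2^T]}\le\E_0[\Phi]\le\prod_{u\in N}\big(1+t^2\,\E_0[e_u]/D_u^2\big)^{1/2}.$$
Since $\E_0[e_u]=D_u(d_u-D_u)/(d_u-1)$, this is the required bound.
\end{proof}

To make use of connectivity, we look at the pairing at a single vertex. Run Process A on a set $W$, let $y\in W$, and condition on the resulting system on $W\setminus\{y\}$. In this smaller system, call a trail with one end at $y$ an \emph{exit}, and a trail with both ends at $y$ a \emph{loop}. Let $X$ be the number of exits, which is even.

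\begin{lemma}\label{lem:vertex}
Weight each pairing at $y$ by a factor $2$ for every closed trail it creates. Then the total weight is $p(X)\cdot2\cdot4\cdots d_y$. In the weighted distribution, the exits are joined to each other according to a uniformly random perfect matching, and a given loop becomes part of an open trail with probability $X/(X+2)$.
\end{lemma}

\begin{proof}
Start with one of the $(X-1)!!$ pairings of the exits, and insert the loops one at a time, beginning with the given one. Suppose that $k$ darts are present. The next loop can be spliced into one of the $k/2$ pairs in two ways, or its two darts can be paired, which creates a closed trail. Every pairing at $y$ arises exactly once. Each insertion multiplies the total weight by $k+2$, whatever the earlier choices were. All three claims follow.
\end{proof}

Let $B(v)$ be the set of vertices at distance at most $6$ from $v$.

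\begin{lemma}\label{lem:ball}
If $v$ is not the first vertex of $B(v)$, then $\beta_v\le32/33$.
\end{lemma}

\begin{proof}
Run Process A on the set $W$ consisting of $v$ and all later vertices. For $x\in W$, let $\omega(x)$ be the probability that $x$ lies on an open trail. If $x$ has a neighbour outside $W$, then $\omega(x)=1$.

Suppose that $x,y\in W$ are adjacent, and condition as in Lemma \ref{lem:vertex}. The vertex $y$ lies on an open trail exactly when $X\ge2$. The edge $xy$ belongs to an exit or to a loop, so in that case it lies on an open trail with probability at least $1/2$. Thus $\omega(x)\ge\omega(y)/2$. Following a shortest path from $V\setminus W$ to $v$ gives $\omega(v)\ge2^{-5}$.

Now take $y=v$. By Lemma \ref{lem:vertex}, the system on $W\setminus\{v\}$ has the distribution used in \eqref{eq:beta}, reweighted by $p(X)$. In the reweighted distribution we therefore have $1/\beta_v=\E[1/p(X)]\ge1+\omega(v)$.
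\end{proof}

We next split $\log\rho_v$ among the neighbours of $v$. Put $\ell(a)=-\frac12\log(1-a)$ and $\gamma=1/50$. Let $\chi_v=0$ if $v$ is the first vertex of $B(v)$, and $\chi_v=1$ otherwise.

\begin{lemma}\label{lem:charge}
There is a constant $C_0$ such that for every order and every vertex $v$, with $d=d_v$,
$$d\log\rho_v\le\sum_{\substack{u\in N(v)\\ a_{uv}=1}}\Big(L(d)-\gamma\chi_v+\frac{C_0}d\Big)+\Big(1+\frac{C_0}d\Big)\sum_{\substack{u\in N(v)\\ a_{uv}<1}}\ell(a_{uv}).$$
\end{lemma}

\begin{proof}
Let $a$ be the mean of the $d$ numbers $a_{uv}$, and let $x$ be the proportion of them that equal $1$. By \eqref{eq:beta}, Lemma \ref{lem:closing} and the AM--GM inequality,
\begin{equation}\label{eq:series}
\rho_v\le\frac{\langle(\cos^2\theta+a\sin^2\theta)^{d/2}\rangle}{p(d)}=\sum_{j=0}^{d/2}\frac{p(2j)\,p(d-2j)}{p(d)}\,a^j.
\end{equation}
The coefficients are at most $1$ by Vandermonde's identity, so $\log\rho_v\le da/2$. Since $z\le2\ell(z)$, the lemma holds for bounded $d$ if $C_0$ is large. We may thus assume that $d$ is large.

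If $\chi_v=0$, then $x=1$ and the claim follows from $\beta_v\le1$. If $\chi_v=1$ and $x>1-2/\sqrt d$, then Lemma \ref{lem:ball} gives $\log\rho_v\le L(d)-0.03\le x(L(d)-\gamma)$.

Suppose finally that $x\le1-2/\sqrt d$. Let $a'\le1/2$ be the mean of those $a_{uv}$ that are less than $1$. Then $1-a=(1-x)(1-a')\ge1/\sqrt d$. The terms of \eqref{eq:series} with $j>d/4$ sum to at most $da^{d/4}=O(a/d)$. For $j\le d/4$ we have $p(d-2j)/p(d)\le e^{2j/d}\le1+4j/d$. Using $\sum_jp(2j)a^j=(1-a)^{-1/2}$ and its derivative, we obtain
$$\log\rho_v\le\ell(x)+\ell(a')+O\Big(\frac{a}{d(1-a)}\Big).$$
Put $y=\frac1d\sum_{a_{uv}<1}\ell(a_{uv})$. Convexity of $\ell$ gives $\ell(x)\le\frac x3\log d$ and $(1-x)\ell(a')\le y$. As $\ell(a')<1$, it follows that $\ell(a')\le x+y$. Since $a\le x+2y$, the error term is $O((x+y)/d)$ if $x\le1/2$. If $x>1/2$, it is $O(x)$. Therefore
$$\log\rho_v\le x\big(\tfrac13\log d+O(1)\big)+(1+O(1/d))\,y,$$
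which suffices by \eqref{eq:L}.
\end{proof}

The total charge to a vertex from the values $D\ge2$ will be governed by
\begin{equation}\label{eq:M}
M(d)=\sum_{D=2}^d\frac{d+1-D}{d}\,\ell(a(d,D))=\frac1{2d}\Big(\log d!-\binom d2\log\frac d{d-1}\Big).
\end{equation}
The second equality holds because $1-a(d,D)=\frac{D-1}{D}\cdot\frac{d}{d-1}$. Thus $M(d)=\frac12\log d-\frac34+O(\log(d)/d)$. In particular $L(d)+M(d)=\log(cd)+O(\log(d)/d)$, with the same constant $c$ as in \eqref{eq:McKay}.

A random order now gives our general bound. Define
$$\delta_v=\frac1{d_v+1}-\frac1{|B(v)|}\ge0.$$

\begin{theorem}\label{thm:main}
There is a constant $C$ such that every graph satisfies
$$\log R(G)\le\sum_v\Big(f(d_v)+\frac{C\log d_v}{d_v^2}-\gamma\delta_v\Big).$$
\end{theorem}

\begin{proof}
Order $V$ uniformly at random, and let $(u,v)$ be an ordered pair of adjacent vertices. The probability that $v$ is the $D$th neighbour of $u$ and is earlier than $u$ equals $\frac1{d_u+1}\cdot\frac{d_u+1-D}{d_u}$. We have $a_{uv}=1$ exactly when $v$ is first in the closed neighbourhood $N[u]$. Since $N[u]\subseteq B(v)$, the probability that $a_{uv}=1$ and $\chi_v=1$ is $\frac1{d_u+1}-\frac1{|B(v)|}$. Taking expectations in \eqref{eq:chain} and Lemma \ref{lem:charge} gives
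$$\log R(G)\le\sum_{(u,v)}\frac{L(d_v)-\gamma+C_0/d_v+(1+C_0/d_v)M(d_u)}{d_v(d_u+1)}+\sum_v\frac{\gamma}{|B(v)|}.$$
The term of the pair $(u,v)$ is
\begin{equation}\label{eq:pair}
\frac{\log c-\gamma+\frac12\log(d_ud_v)}{d_ud_v}+O\Big(\frac{\log(d_ud_v)}{d_u^2d_v}+\frac{\log(d_ud_v)}{d_ud_v^2}\Big).
\end{equation}

If $\phi$ and $\psi$ are non-increasing on the positive even integers, then $(\phi(d_u)-\phi(d_v))(\psi(d_u)-\psi(d_v))\ge0$. Summing over the edges yields
\begin{equation}\label{eq:rearr}
\sum_{(u,v)}\phi(d_u)\psi(d_v)\le\sum_vd_v\,\phi(d_v)\psi(d_v).
\end{equation}
Hence the error terms in \eqref{eq:pair} sum to $O(\sum_v\log(d_v)/d_v^2)$. By symmetry, the main terms sum to $\sum_{(u,v)}(\log(cd_u)-\gamma)/(d_ud_v)$. Take $\psi(d)=1/d$, take $\phi(2)=\phi(4)=1$, and take $\phi(d)=(\log(cd)-\gamma)/d$ for $d\ge6$. Then \eqref{eq:rearr} bounds the main terms by $\sum_v\phi(d_v)$. By \eqref{eq:McKay},
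$$\phi(d)=f(d)-\frac{\gamma}{d+1}+O\Big(\frac{\log d}{d^2}\Big),$$
and the theorem follows.
\end{proof}

Dropping the terms $\gamma\delta_v$ gives the first part of Theorem \ref{thm:all}. The second part follows from $f(d)\le(\log d+O(1))/d$ and the concavity of $z\log(1/z)$.

\section{Large degrees}

Theorem \ref{thm:main} is not precise enough for graphs very close to $K_n$. We compare these with $K_n$ by adding one edge at a time, so we allow odd degrees until the end of Lemma \ref{lem:integral}. Call $G$ \emph{nearly complete} if
$$\sigma(G):=\sum_v\Big(\frac1{d_v+1}-\frac1n\Big)\le n^{-0.9}.$$
Adding edges preserves this property. For large $n$, a nearly complete graph has minimum degree at least $n^{0.9}/3$, has at most $n^{1.1}$ non-edges, and has $O(n^{0.1})$ vertices of degree less than $0.9n$.

Let $V=\{1,\dots,n\}$, and let $\Lambda$ be the set of $\theta\in\mathbb R^n$ with $\theta_n=0$ and $|\theta_u-\theta_v|\le1$ for all $u,v$. Define
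$$I(G)=\frac1{\pi^{n-1}}\int_\Lambda\prod_{uv\in E}\cos(\theta_u-\theta_v)\,d\theta,\qquad Q(G)=\frac{I(G)}{\prod_vp(d_v)}.$$

\begin{lemma}\label{lem:integral}
Let $G$ be nearly complete and let $n$ be large.
\begin{enumerate}
\item[(a)] If all degrees are even, then $R(G)=(1+O(n^{-10}))\,Q(G)$.
\item[(b)] $\log Q(G)\le\log Q(K_n)+O(\sigma(G))$.
\item[(c)] $Q(K_n)=cn\,(1+O(1/n))$, whether $n$ is odd or even.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Expanding the cosines into exponentials shows that $2^{-|E|}\eps(G)$ is the average of $\prod_{uv\in E}\cos(\theta_u-\theta_v)$ over $(\mathbb R/\pi\mathbb Z)^n$. Give this torus the probability density proportional to the absolute value of the product. It suffices to show that, with probability $1-O(n^{-10})$, all angles lie in an arc of length $1$.

The region where all $|\theta_u|\le1/n$ shows that the normalizing integral is at least $e^{-O(n\log n)}$. Also $|\cos z|\le\exp(-\frac12\sin^2z)$. So with probability at least $1-e^{-n}$ we have $\sum_{uv\in E}\sin^2(\theta_u-\theta_v)\le n^{3/2}$. The same sum over all pairs is then at most $2n^{3/2}$, so some angle $\varphi$ satisfies $\sum_u\sin^2(\theta_u-\varphi)\le4\sqrt n$.

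Fix $v$ and condition on the other angles. Let $\varphi_v$ minimize $\sum_{u\ne v}\sin^2(\theta_u-\varphi_v)$, and suppose that the minimum is at most $4\sqrt n$. Then all but $O(\sqrt n)$ angles are within $0.1$ of $\varphi_v$. The conditional density of $\theta_v$ is proportional to $g(z)=\prod_{u\in N(v)}|\cos(z-\theta_u)|$. If $z$ is further than $0.3$ from $\varphi_v$, then $g(z)\le e^{-\Omega(d_v)}$.

On the other hand, the average of $-\log g$ over $|z-\varphi_v|\le n^{-1/2}$ is $O(\sqrt n\log n)$. Indeed, the angles within $0.1$ of $\varphi_v$ contribute $O(\sqrt n)$ in total, and every other angle contributes $O(\log n)$. By Jensen's inequality, $\int g\ge e^{-O(\sqrt n\log n)}$. Hence $\theta_v$ is within $0.3$ of $\varphi_v$, except with probability at most $\exp(-n^{0.8})$.

Take a union bound over $v$. Any two of the angles $\varphi_v$ are within $0.1$ of a common $\theta_u$. So all angles are within $0.5$ of $\varphi_1$, as required.

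(b) Let $u,v$ be distinct and non-adjacent. Give $\Lambda$ the probability density proportional to the integrand of $I(G)$. Then
$$I(G+uv)/I(G)=\E[\cos(\theta_u-\theta_v)]\ge1-\tfrac12\E[(\theta_u-\theta_v)^2].$$
We use the Brascamp--Lieb inequality \cite{BL}: if a density on a convex set is proportional to $e^{-P}$, and the Hessian of $P$ is everywhere at least a positive definite matrix $A$, then $b^{\mathsf T}\theta$ has variance at most $b^{\mathsf T}A^{-1}b$. Since $(-\log\cos)''\ge1$, we may take $A$ to be the Laplacian of $G$ with its last row and column deleted. By symmetry $\E[\theta]=0$. So $\E[(\theta_u-\theta_v)^2]$ is at most the effective resistance between $u$ and $v$, which is the least energy of a unit flow from $u$ to $v$.

Let $U$ be the set of vertices other than $u,v$ of degree at least $0.9n$. We send one unit from $u$ to the uniform distribution on $U$ in three stages.
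\begin{itemize}
\item Send $1/d_u$ along each edge at $u$. This has energy $1/d_u$.
\item Each $x\in N(u)$ divides its share equally among its neighbours in $U$, of which there are at least $d_x/2$. As $\sum_x1/d_x=O(1)$, this has energy $O(d_u^{-2})$, and each vertex of $U$ receives $O(1/d_u)$.
\item The amounts received have sum $1$, so their sum of squares is $O(1/d_u)$. The second smallest Laplacian eigenvalue of $G[U]$ is at least $|U|-0.2n\ge n/2$. Hence they can be evened out within $G[U]$ with energy $O(1/(nd_u))$.
\end{itemize}
Subtract the corresponding flow from $v$. The two first stages are edge-disjoint from each other and from all later stages. So the effective resistance is at most $1/d_u+1/d_v+O(d_u^{-2}+d_v^{-2})$.

By \eqref{eq:L}, $L(k+1)-L(k)=\frac1{2k}+O(k^{-2})$. The terms of first order therefore cancel, and
$$\log Q(G)\le\log Q(G+uv)+O(d_u^{-2}+d_v^{-2}).$$
The error is $O(\sigma(G)-\sigma(G+uv))$. Adding all non-edges in turn proves (b).

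(c) Over the hyperplane $\theta_n=0$, the integral of $\exp(-\frac12\sum_{u<v}(\theta_u-\theta_v)^2)$ is $(2\pi)^{(n-1)/2}n^{-(n-2)/2}$. In this Gaussian distribution the differences $\theta_u-\theta_v$ are jointly distributed as $(\xi_u-\xi_v)/\sqrt n$, with independent standard normal $\xi_u$. In particular, the complement of $\Lambda$ has exponentially small probability.

For $|z|\le1$, the function $-\log\cos z-z^2/2$ is non-negative and equals $z^4/12+O(z^6)$. The sum $\frac1{12}\sum_{u<v}(\theta_u-\theta_v)^4$ has mean $\frac12+O(1/n)$ and variance $O(1/n)$. The sum of sixth powers has mean $O(1/n)$. Since $e^{-z}$ has bounded derivatives for $z\ge0$, Taylor's theorem gives
$$I(K_n)=(2/\pi)^{(n-1)/2}\,n^{-(n-2)/2}\,e^{-1/2}\,(1+O(1/n)).$$
By \eqref{eq:L}, $p(n-1)^n=(2/(\pi n))^{n/2}e^{1/4}(1+O(1/n))$, and (c) follows.
\end{proof}

Parts (a) and (c) also give a proof of \eqref{eq:McKay}. We now return to even degrees.

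\begin{lemma}\label{lem:near}
If $n$ is large and $G\ne K_n$ is nearly complete, then $\log R(G)<\sum_vf(d_v)$.
\end{lemma}

\begin{proof}
Put $q_k=\frac1k\log Q(K_k)$. By Lemma \ref{lem:integral}(c), $q_k=\frac1k\log(ck)+O(k^{-2})$. Let $k<n$. The derivative of $z\log(c/z)$ is at least $\log(ck)-1$ on $[\frac1n,\frac1k]$, and $k^{-2}\le2(\frac1k-\frac1n)$. Hence
$$q_k-q_n\ge(\log k-O(1))\Big(\frac1k-\frac1n\Big),$$
and this is also true for $k=n$. By Lemma \ref{lem:integral}(a), $f(d)=q_{d+1}+O(d^{-11})$. Summing over the vertices gives
$$\sum_vf(d_v)\ge\log Q(K_n)+(0.9\log n-O(1))\,\sigma(G)-O(n^{-8}).$$
By parts (a) and (b), $\log R(G)\le\log Q(K_n)+O(\sigma(G))+O(n^{-10})$. Since $\sigma(G)\ge n^{-2}$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:large}]
Both sides of the conjectured inequality are multiplicative over components. So let $G$ be connected and not complete, with minimum degree at least a large constant $d_0$. We show that the inequality is strict.

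Let $C_1=4C/\gamma$, where $C$ is the constant of Theorem \ref{thm:main}. Call $v$ \emph{tight} if $|B(v)|<d_v+1+C_1\log d_v$. If $v$ is not tight, then $\delta_v\ge C_1\log(d_v)/(2d_v^2)$. Theorem \ref{thm:main} thus gives
\begin{equation}\label{eq:tight}
\sum_vf(d_v)-\log R(G)\ge\frac\gamma2\sum_v\delta_v-C\sum_{v\text{ tight}}\frac{\log d_v}{d_v^2}.
\end{equation}
If there is no tight vertex, the right side is positive. Otherwise there are two cases.

Case 1: Every tight vertex $v$ has a vertex $w(v)$ at distance exactly $3$. Group the tight vertices according to $w(v)$. In the group of $w$, let $v$ have the smallest degree, say $d$. The whole group lies in $B(v)$, so it has at most $2d$ members. It therefore contributes at most $2C\log(d)/d$ to the last term of \eqref{eq:tight}. The sets $N[v]$ and $N[w]$ are disjoint subsets of $B(v)$, so $d_w+1<C_1\log d$. Also $N[v]\subseteq B(w)$. It follows that
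$$\frac\gamma2\,\delta_w\ge\frac\gamma2\Big(\frac1{C_1\log d}-\frac1d\Big)>\frac{2C\log d}{d}.$$
Summing over the groups shows that the right side of \eqref{eq:tight} is positive.

Case 2: Some tight vertex is within distance $2$ of all vertices. Then $B(v)=V$ for every $v$, and all tight vertices have degree at least $n/2$. The right side of \eqref{eq:tight} is $\frac\gamma2\sigma(G)-O(\log(n)/n)$. This is positive unless $G$ is nearly complete, and then Lemma \ref{lem:near} applies.
\end{proof}

\section{Regular graphs}

When $G$ is regular we can use an order in which every vertex but the first has an earlier neighbour. This gives explicit constants. Put
$$A(d)=L(d)+M(d)-\log(\pi/2).$$

\begin{lemma}\label{lem:regular}
If $G$ is connected and $d$-regular, then $\log R(G)\le L(d)+\frac{n}{d-1}A(d)$.
\end{lemma}

\begin{proof}
Start with any vertex. Choose each subsequent vertex uniformly among the unchosen vertices that have a chosen neighbour. The first vertex contributes at most $L(d)$ to \eqref{eq:chain}.

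Every other vertex $v$ has an earlier neighbour $w$, whose factor in Lemma \ref{lem:closing} is $|\cos\theta|$. Substitute $z=\sin\theta$ and apply H\"older's inequality to the other $d-1$ factors. This gives
$$\beta_v^{\,d-1}\le\prod_{u\in N(v)\setminus\{w\}}\frac2\pi\int_0^1\big(1-(1-a_{uv})z^2\big)^{(d-1)/2}\,dz.$$
The factor of $u$ is $2/\pi$ if $a_{uv}=1$. Otherwise, rescaling $z$ shows that it is at most $(1-a_{uv})^{-1/2}p(d)$. So we may bound $(d-1)\log\rho_v$ by charging each later neighbour $u$ as follows. The charge is $L(d)-\log(\pi/2)>0$ if $v$ is the first neighbour of $u$, and $\ell(a(d,D))$ if $v$ is its $D$th neighbour with $D\ge2$.

Suppose that $u$ is unchosen and has $j\ge1$ chosen neighbours. At each step it is at least as likely to be chosen as any of its other $d-j$ neighbours. So another neighbour precedes it with probability at most $(d-j)/(d-j+1)$. Hence $u$ has at least $D$ earlier neighbours with probability at most $(d+1-D)/d$. By \eqref{eq:M}, its expected total charge is at most $A(d)$.
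\end{proof}

We also need an explicit lower bound for cliques, which comes from the same process.

\begin{lemma}\label{lem:clique}
For even $d\ge22$, we have $\log R(K_{d+1})\ge L(d)+\frac12\log(d-2)-0.861$.
\end{lemma}

\begin{proof}
Order the vertices as $1,\dots,d+1$. Then $\log\rho_1=L(d)$, and all $\rho_i\ge1$ by \eqref{eq:beta}. Fix $2\le i\le d-2$ and run Process A on $\{i+1,\dots,d+1\}$, where every vertex has $i$ outer darts. Let $q$ be the probability that two given outer darts at the same vertex are connected by a trail. By step (2),
\begin{equation}\label{eq:mean}
\E[2Y_i]=\frac{d+1-i}{i}\,\big(1-(i-1)q\big).
\end{equation}

We claim that $(i-1)q\le(i+1)/(d-1)$. Put $J(k)=\langle\sin^2\theta\,|\cos\theta|^k\rangle$, so that $J(k-2)=p(k)/(k-1)$. Let $X=X_{i+1}\ge i$ have the distribution used in \eqref{eq:beta}. Lemma \ref{lem:vertex} with $y=i+1$ gives
$$q=\frac{\E[J(X-2)]}{\E[p(X)]}\le\frac{\E[J(X-2)]}{(d-1)\,J(d-2)}.$$
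With $\kappa=i/(i+1)$, Lemma \ref{lem:closing} gives
\begin{equation}\label{eq:Xgf}
\E[\cos^X\theta]\le|\cos\theta|^i\,(1-\kappa\sin^2\theta)^{(d-i)/2}.
\end{equation}
Substituting $z=\sin\theta$ and rescaling, we also have
\begin{equation}\label{eq:J}
\big\langle\sin^2\theta\,|\cos\theta|\,(1-\kappa\sin^2\theta)^{(d-3)/2}\big\rangle\le\kappa^{-3/2}J(d-2).
\end{equation}
Let $i\ge3$. Since $\cos^2\theta\le1-\kappa\sin^2\theta$, these two inequalities give $\E[J(X-2)]\le\kappa^{-3/2}J(d-2)$. The claim follows because $(i-1)\kappa^{-2}\le i+1$.

For $i=2$ they give $\E[J(X-1)]\le(3/2)^{3/2}J(d-2)$. The sequence $J$ is log-convex, so $J(k)/J(k+1)\le J(2)/J(3)=15\pi/32<3/2$ for $k\ge2$. Dividing \eqref{eq:Xgf} by $\cos^2\theta$ and letting $\theta\to\pi/2$ gives $\mathbb P[X=2]\le3^{-(d-2)/2}$. Therefore
$$\E[J(X-2)]\le(3/2)^{5/2}J(d-2)+3^{-(d-2)/2}\le3J(d-2),$$
which proves the claim for $i=2$.

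The sequence $(k+1)p(k)^2$ decreases along even $k$. So \eqref{eq:beta} and Jensen's inequality give $\rho_i^{-2}\le1-\E[2Y_i]/(d+1)$. By \eqref{eq:mean} and the claim, $\rho_i^{-2}\le\frac{i-1}{i}(1+t_i)$, where
$$t_i=\frac1{i-1}\Big(\frac{i}{d+1}+\frac{i+1}{d-1}-\frac{i(i+1)}{d^2-1}\Big).$$
Let $H=1+\frac12+\dots+\frac1{d-3}$, so that $H>3.5$. Then
$$\sum_{i=2}^{d-2}t_i=\frac32+\frac{H-4}{d+1}+\frac{2H-5/2}{d-1}-\frac{2H-6}{d^2-1}\le\frac32+\frac{3H-6}{d-1}.$$
The last expression decreases for $d\ge22$, and is less than $1.722$ at $d=22$. Thus $\sum_{i=2}^{d-2}\log\rho_i\ge\frac12\log(d-2)-0.861$, and \eqref{eq:chain} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:regular}]
The conjecture holds for $2$-regular graphs, for $4$-regular graphs by \cite{SVY}, and for $d\ge d_0$ by Theorem \ref{thm:large}. It remains to show that each even $d\ge6$ has only finitely many connected exceptions. By Lemma \ref{lem:regular}, it suffices to prove that
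\begin{equation}\label{eq:goal}
\frac{d+1}{d-1}A(d)<\log R(K_{d+1}).
\end{equation}
For $d\le20$ we use the exact numbers of regular tournaments \cite{Mc83,OEIS}. In the table, the second and third columns are rounded down and the last is rounded up.
$$\begin{array}{c|c|c|c}
d&\eps(K_{d+1})&\log R(K_{d+1})&\frac{d+1}{d-1}A(d)\\\hline
6&2640&1.46&1.45\\
8&3230080&1.70&1.64\\
10&4.825\cdot10^{10}&1.89&1.80\\
12&9.307\cdot10^{15}&2.06&1.93\\
14&2.406\cdot10^{22}&2.20&2.05\\
16&8.558\cdot10^{29}&2.32&2.15\\
18&4.271\cdot10^{38}&2.43&2.24\\
20&3.035\cdot10^{48}&2.53&2.33
\end{array}$$

Now let $d\ge22$. Since $(k+1)p(k)^2$ decreases to $2/\pi$ along even $k$, we have $L(d)\le\frac12\log(\pi(d+1)/2)$. Using $d!\le e\,d^{d+1/2}e^{-d}$ and $\log\frac d{d-1}\ge\frac1d$ in \eqref{eq:M} gives
$$M(d)\le\frac12\log d-\frac34+\frac{\log d+3}{4d}.$$
These bounds imply $A(d)\le\log d-0.88$. Also $\log(\pi/2)+\frac34-0.861>0.34$. By Lemma \ref{lem:clique}, the right side of \eqref{eq:goal} therefore exceeds the left side by at least
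$$0.34-\frac12\log\frac d{d-2}-\frac{\log d+3}{4d}-\frac{2(\log d-0.88)}{d-1}.$$
The three subtracted terms decrease for $d\ge22$, and their sum at $d=22$ is less than $0.33$. This proves \eqref{eq:goal}.
\end{proof}

\end{document}
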